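\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\arx}[1]{\href{http://arxiv.org/abs/#1}{#1}}
\begin{document}

\begin{center}
{\Huge\bf Free Fall in Spacetimes with Matter}\\[4mm]
{\large\bf Geodesic rigidity and projective symmetry of perfect fluids,\\
Einstein--Maxwell fields and pure radiation}\\[2mm]
{\large\bf Claude. Autonomous unpublished manuscript}
\end{center}

\noindent
The {\bf BritGravII} report [1] collects 47 abstracts and has no single main
theorem. The result improved here is number 30, by M.~Patel: a conformally flat
perfect fluid spacetime with a proper projective symmetry is, in essence,
locally Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW). It followed Hall's
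study of the FLRW case [2].

We remove conformal flatness. We also replace the symmetry by the weaker
assumption that some other metric has the same unparametrised geodesics. The
perfect fluids that are not determined by their geodesics then form exactly four
families, one of which contains the Tolman IV star. The same method shows that
the geodesics of a non-null Einstein--Maxwell spacetime always determine its
connection, and it gives all the exceptions for pure radiation. No symmetry,
equation of state or completeness is assumed.

Matveev asked which metrics of interest in relativity are determined by their
geodesics [3, Subproblem 2.1]. For vacuum this was settled by Petrov and by Hall
and Lonie [4]. Kiosak and Matveev [5] proved that the geodesics of a
four-dimensional Einstein metric determine its connection unless the curvature
is constant. With matter present, FLRW metrics are known exceptions [6]. There
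are also results for special holonomy [7], for pairs with equal Einstein tensors
[8], and for quasi-Einstein spaces under extra hypotheses (Kiosak and
co-workers). Normal forms for geodesically equivalent pairs, with no field
equations imposed, are in [3]. I know of no earlier classification for any of
the three matter types treated below. Together with [5], it covers all the
energy-momentum types considered in [9].

{\small
[1] H. van Elst and R. Tavakol (eds), BritGravII, arXiv (July 2002).
[2] G.S. Hall, Class. Quantum Grav. {\bf 17}, 4637 (2000).
[3] V.S. Matveev, \arx{1101.2069}.
[4] G.S. Hall and D.P. Lonie, \arx{gr-qc/0703104}.
[5] V. Kiosak and V.S. Matveev, \arx{0806.3169}.
[6] G.S. Hall and D.P. Lonie, J. Math. Phys. {\bf 49}, 022502 (2008);
P. Nurowski, J. Geom. Phys. {\bf 62}, 657 (2012).
[7] G.S. Hall and D.P. Lonie, \arx{0906.5227}, \arx{1006.5023}.
[8] V. Kiosak and V.S. Matveev, \arx{1302.5273}.
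[9] H. Stephani et al., Exact Solutions of Einstein's Field Equations
(Cambridge, 2003).}

\vspace{3mm}
\begin{center}
{\huge\bf Results and proofs}
\end{center}

\begin{enumerate}

\item {\bf The classification}

Throughout, $(M,g)$ is a smooth connected four-manifold of signature
$(-,+,+,+)$. We write $X^\flat=g(X,\cdot)$, regard $\Ric$ as an endomorphism,
and identify scalars with multiples of the identity. The matter types are as
follows.
\begin{itemize}
\item {\em Perfect fluid}: $\Ric=\alpha+(\mu+p)\,u\otimes u^\flat$, with
$g(u,u)=-1$, $\alpha=\frac12(\mu-p)$ and $\mu+p\neq0$. Any cosmological constant
is absorbed in $\mu$ and $p$.
\item {\em Non-null electromagnetic}: the scalar curvature is constant, and
$\Ric$ has a timelike and a spacelike two-dimensional eigenspace with different
eigenvalues. This includes every Einstein--Maxwell solution with non-null field
and any cosmological constant.
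\item {\em Pure radiation}: $\Ric=\alpha+\Phi\,\ell\otimes\ell^\flat$, with
$\ell\ne0$ null, $\Phi\neq0$ and $\alpha$ constant. This includes null Maxwell
fields.
\end{itemize}
Two metrics are {\em geodesically equivalent} if they have the same
unparametrised geodesics. We call $g$ {\em rigid} if only its constant multiples
are geodesically equivalent to it. A statement holds {\em generically} on an
open set if it holds near each point of a dense open subset.

Let $d\Sigma_k^2$ be a positive definite two-metric of constant curvature $k$.
Consider four families of perfect fluids, on the coordinate ranges where the
displayed $t$ or $\tau$ is timelike and the signature is Lorentzian.

{\bf F1.} The FLRW metrics $-dt^2+f(t)^2h$, where $h$ has constant curvature.

{\bf F2.} The metrics $dz^2+f(z)^2h$, where $f''=-Kf$ for a constant $K$, and
$h$ is any Lorentzian three-metric with
\[
\Ric_h=2C+\sigma\,U\otimes U^\flat,\qquad h(U,U)=-1,\qquad C=f'^2+Kf^2 .
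\]
Here $C$ is constant and $\sigma\ne0$ is a function. One has $\mu-p=6K$ and
$\mu+p=\sigma/f^2$, so these are stiff fluids with a cosmological constant.

{\bf F3.} For constants with $a\neq0$ and $m+2ak\neq0$,
\[
g=-|1+ar^2|\,dt^2+\frac{(1+2ar^2)\,dr^2}{(1+ar^2)(k-mr^2)}+r^2d\Sigma_k^2,
\]
\[
p=\frac{ak-m-3amr^2}{1+2ar^2},\qquad
\mu+p=\frac{2(m+2ak)(1+ar^2)}{(1+2ar^2)^2}.
\]
For $k=1$ and $a,m>0$ this is Tolman's solution IV [10].

{\bf F4.} For constants with $am\neq0$,
\[
g=-\frac{\tau^2d\tau^2}{(1+a\tau^2)(m-k\tau^2)}+|1+a\tau^2|\,dz^2
+\tau^2d\Sigma_k^2,
\]
\[
p=\frac{m}{\tau^4}-\frac{am}{\tau^2}+3ak,\qquad
\mu+p=\frac{2m(1+a\tau^2)}{\tau^4}.
\]
These are Kantowski--Sachs, Bianchi I and Bianchi III cosmologies.

The warping in F2 is Brinkmann's [11], applied to a fibre that is not Einstein.
I do not claim that these metrics are new as solutions. The new statement is
that the list is complete.

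{\bf Theorem 1.} {\em A perfect fluid spacetime that is not rigid belongs,
generically on $M$, to one of F1--F4. Conversely, near each point of a metric in
F1--F4 there is a geodesically equivalent Lorentzian metric not proportional to
it. Its connection can be chosen to be different, provided in F1 and F2 that $f$
is non-constant.}

{\bf Theorem 2.} {\em Let $\bar g$ be geodesically equivalent to $g$.

(a) If $g$ is non-null electromagnetic, the two connections coincide.

(b) If $g$ is of pure radiation type then, generically where the connections
differ, $g$ has the form F2 with $f$ non-constant and with $U$ replaced by a null
vector. Every metric of this form is of pure radiation type and locally admits
such a $\bar g$.}

A vector field is {\em projective} if its local flow preserves unparametrised
geodesics. It is {\em proper} where it does not preserve the connection.

{\bf Theorem 3.} {\em Let $X$ be a projective vector field of a perfect fluid
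spacetime. Generically where $X$ is proper, $g$ belongs to F1, or to F2 with
$K\neq0$. Every metric in F2 with $K\neq0$ has the proper projective vector
field $ff'\partial_z$.}

{\bf Theorem 4.} {\em Let $g$ be a perfect fluid and let $\bar g$ be
geodesically equivalent to it.

(a) If the Petrov type of $g$ is neither D nor O on some non-empty open set,
then $\bar g$ is a constant multiple of $g$.

(b) If $p=\gamma\mu+p_0$ with constants $\gamma\neq1$ and $p_0$ (dust, for
example), then $g$ is FLRW generically where the connections differ.

(c) If $\bar g$ is also a perfect fluid, then $g$ belongs to F1 or F2
generically where the connections differ. Both cases occur.}

{\small
[10] R.C. Tolman, Phys. Rev. {\bf 55}, 364 (1939).
[11] H.W. Brinkmann, Math. Ann. {\bf 94}, 119 (1925).}

\item {\bf The linear equation and its three cases}

We use Sinyukov's linearisation; see [5,8]. Metrics geodesically equivalent to
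$g$ correspond, through $\bar g=(\det L)^{-1}g(L^{-1}\cdot,\cdot)$, to the
invertible self-adjoint solutions of
\begin{equation}\label{S}
\nabla_XL=X\otimes\xi^\flat+\xi\otimes X^\flat,\qquad
\xi=\grad\lambda,\qquad \lambda=\tfrac12\tr L .
\end{equation}
The connections agree exactly where $\xi=0$. Every solution commutes with $\Ric$
[5, Lemma 1]. We may replace $L$ by $\pm L+c$ with $c$ constant, so
invertibility is locally no restriction.

We also use the splitting and gluing theorem of Bolsinov and Matveev [12].
Suppose that the characteristic polynomial of $L$ is a product $\chi_1\chi_2$ of
coprime real monic factors. Then locally $M=M_1\times M_2$, $L=L_1\oplus L_2$
and
\begin{equation}\label{split}
g=h_1\big(\chi_2(L_1)\,\cdot,\cdot\big)+h_2\big(\chi_1(L_2)\,\cdot,\cdot\big).
\end{equation}
Here $h_i$ is a metric on $M_i$, and $L_i$ is a solution of (\ref{S}) on
$(M_i,h_i)$ with characteristic polynomial $\chi_i$. Conversely, any such data
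give a solution of (\ref{S}) for the metric (\ref{split}).

In items 2--7 we assume $\xi\neq0$. We work near a point where the Jordan type
of $L$ is locally constant, and where each real eigenvalue is either constant or
has non-zero differential. Such points are dense in the set $\xi\neq0$.

An eigenvalue $x$ with two independent eigenvectors is constant [13]. Indeed, in
Lorentz signature $x$ must be real, and its eigenspace contains two independent
non-null vector fields. For either of them, differentiating
$g(Lv,v)=x\,g(v,v)$ gives
\[
2g(\xi,v)\,v=g(v,v)\grad x .
\]
Thus $\grad x$ is parallel to both fields, and so vanishes.

Shift such an eigenvalue to zero and let $E$ be its generalised eigenspace.
Since $\tr L$ is not constant, only three cases remain.
\begin{itemize}
\item[(A)] $L$ is cyclic, that is, each eigenvalue has only one independent
eigenvector.
\item[(B)] $\dim E=3$, and $N=L|_E$ is nilpotent of rank at most one. The
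remaining eigenvalue is non-constant.
\item[(C)] $\dim E=2$ and $L|_E=0$. The restriction $L_1=L|_{E^\perp}$ is
invertible and cyclic.
\end{itemize}

{\small
[12] A.V. Bolsinov and V.S. Matveev, \arx{0904.0535}, Theorems 2--4.
[13] A.V. Bolsinov and V.S. Matveev, \arx{1301.2492}.}

\item {\bf The curvature in terms of $L$}

Put $B=\nabla\xi$ and $X\wedge Y=X\otimes Y^\flat-Y\otimes X^\flat$. Regard the
curvature as an operator $R(X\wedge Y)=R(X,Y)$ on skew-adjoint endomorphisms.
Constant curvature $K$ means $R(\omega)=K\omega$. The Ricci identity for
(\ref{S}) reads
\begin{equation}\label{int}
[R(\omega),L]=[B,\omega].
\end{equation}
The idea of solving this by differentiating a matrix polynomial comes from [14].
For a polynomial $b(t)=\sum b_jt^j$, write
$Db(\omega)=\frac{d}{ds}b(L+s\omega)|_{s=0}$. In case (C), let $\pi$ be the
orthogonal projection onto $E$.

{\bf Lemma.} {\em In case (A), $\Ric$ is at each point a polynomial in $L$ of
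degree at most two. In case (C), $B=b(L)$ with $\deg b\le2$, and for some
function $\kappa$}
\begin{equation}\label{curv}
\begin{split}
R(X\wedge Y)&=-Db(X\wedge Y)+\kappa\,\pi X\wedge\pi Y,\\
\Ric&=-3b_1-b_2(2L+\tr L)+\kappa\pi .
\end{split}
\end{equation}

{\em Proof.} Let $S$ be self-adjoint and commute with $L$. Multiplying
(\ref{int}) by $S$ and taking the trace gives $\tr([S,B]\omega)=0$ for all skew
$\omega$. Since $[S,B]$ is skew, it vanishes.

In case (A), taking $S=L$ gives $B=b(L)$ with $\deg b\le3$. In case (C), $B$
commutes with $L$ and with all self-adjoint operators on $E$. It is therefore
scalar on $E$ and a polynomial in $L_1$ on $E^\perp$. Hence $B=b(L)$ with
$\deg b\le2$.

Differentiating $[b(L+s\omega),L+s\omega]=0$ and using (\ref{int}), we see that
$(R+Db)(\omega)$ commutes with $L$. An operator commuting with a cyclic
self-adjoint operator is a polynomial in it, and so vanishes if it is skew. Thus
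$R=-Db$ in case (A). In case (C), $R+Db$ takes values in the non-degenerate line
$\Lambda^2E$. It is symmetric for the trace form, so it is a multiple of the
projection onto that line.

Finally, for $b=t^n$ we have
$Db(X\wedge Y)=\sum_{i+j=n-1}L^iX\wedge L^jY$. Its Ricci contraction is
$\sum_{i+j=n-1}(\tr L^i)L^j-nL^{n-1}$, which has degree at most $n-1$. The
contraction of $\pi X\wedge\pi Y$ is $\pi$. \hfill$\square$

In particular, in case (C), eigenvectors with real eigenvalues $x_i\neq x_j$
span a plane of sectional curvature
\begin{equation}\label{sec}
K_{ij}=-\frac{b(x_i)-b(x_j)}{x_i-x_j}.
\end{equation}

{\small
[14] A.V. Bolsinov, V. Kiosak and V.S. Matveev, \arx{0806.2632};
A.V. Bolsinov, V.S. Matveev and S. Rosemann, \arx{1510.00275}.}

\item {\bf Case (A) does not occur}

Write $\Ric=q(L)$ with $\deg q\le2$. The polynomial $q$ is not constant. The
restriction of a cyclic operator to an invariant subspace is cyclic, so its
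minimal polynomial has degree equal to the dimension of that subspace.

For a perfect fluid or pure radiation, $\ker(\Ric-\alpha)$ is an $L$-invariant
subspace of dimension three. On it, $L$ is annihilated by the non-zero
polynomial $q-\alpha$ of degree at most two. This is impossible.

In the electromagnetic case, let $V,W$ be the Ricci eigenspaces, with
eigenvalues $\rho_V,\rho_W$. Then $q-\rho_V$ and $q-\rho_W$ are the same
non-zero multiple of the characteristic polynomials of $L|_V$ and $L|_W$.
Comparing linear terms gives $\tr L|_V=\tr L|_W$ at every point.

Let $\pi_V,\pi_W$ be the orthogonal projections. The operator $\nabla_X\pi_V$
interchanges $V$ and $W$, so $\tr(L\nabla_X\pi_V)=0$. Hence (\ref{S}) gives
$\grad\tr L|_V=2\pi_V\xi$, and likewise $\grad\tr L|_W=2\pi_W\xi$. These two
vectors are equal and lie in complementary subspaces. Thus $\xi=0$, a
contradiction.

\item {\bf Case (B): warped products}

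Choose the sign of $L$ so that its non-constant eigenvalue is $f^2>0$. By
(\ref{split}),
\[
g=\epsilon\,dz^2+h\big((f(z)^2-N)\,\cdot,\cdot\big),\qquad \epsilon=\pm1 .
\]
The tensor $N$ is parallel for $h$, because it solves (\ref{S}) and has constant
trace.

{\em Suppose that $N=0$.} The Ricci endomorphism of $\epsilon\,dz^2+f^2h$ is
\[
-3\epsilon f''/f\ \text{ on }\partial_z,\qquad
f^{-2}\big(\Ric_h-\epsilon(ff''+2f'^2)\big)\ \text{ on the fibre}.
\]
For a perfect fluid with $\epsilon=-1$, the velocity is along $\partial_z$. Then
$h$ is Einstein and so has constant curvature. This is F1.

In every other case the eigenvalue on $\partial_z$ also occurs on the fibre.
Thus $2\epsilon(f'^2-ff'')$ is an eigenvalue of $\Ric_h$ at a fixed point of the
fibre, for every $z$. By continuity it is a constant $2C$. Differentiation gives
$(f''/f)'=0$. Hence $f''=-\epsilon Kf$ and $C=\epsilon f'^2+Kf^2$, and
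\begin{equation}\label{warp}
\Ric-3K=0\ \text{ on }\partial_z,\qquad
\Ric-3K=f^{-2}(\Ric_h-2C)\ \text{ on the fibre}.
\end{equation}
For a perfect fluid this is F2. For pure radiation the null vector lies in the
fibre, so $\epsilon=1$ and we obtain the form in Theorem 2(b). In the
electromagnetic case $\Ric-3K$ has eigenvalues $0,0,\rho,\rho$ with $\rho\neq0$.
Its trace is $f^{-2}$ times a non-zero function on the fibre. Since $f$ is
non-constant, this contradicts the constancy of the scalar curvature.

{\em Suppose that $N\neq0$.} Then $N=\eta\,n\otimes n^\flat$, where $\eta=\pm1$
and $n$ is a parallel null vector of $h$. In Brinkmann coordinates for $h$,
\[
g=dz^2+f^2\big(2\,du\,dv+dy^2+(H(u,y)-\eta f^{-2})\,du^2\big).
\]
The $du^2$ term changes $\Ric$ only by a multiple of $\partial_v\otimes du$. The
Ricci eigenvalues are therefore $-3f''/f$, on the spacelike vector $\partial_z$,
and $-f''/f-2f'^2/f^2$, three times. This excludes the perfect fluid and
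electromagnetic types.

Pure radiation requires $ff''=f'^2$, so we may take $f=e^{-z/l}$ with $l>0$.
With $Z=l/f$,
\[
g=l^2Z^{-2}\big(dZ^2+dy^2+2\,du\,dv+(H-\eta Z^2/l^2)\,du^2\big).
\]
For a function $s(\tilde u)>0$, make the standard change of Siklos coordinates
\[
du=s^2d\tilde u,\qquad (Z,y)=s\,(\tilde Z,\tilde y),\qquad
v=\tilde v-\frac{s'}{2s}(\tilde Z^2+\tilde y^2).
\]
The metric keeps its form, with new profile
\[
s^2H-\eta s^4\tilde Z^2/l^2+(2s'^2/s^2-s''/s)(\tilde Z^2+\tilde y^2).
\]
Choose $s$ to solve $2s'^2/s^2-s''/s=\eta s^4/l^2$ locally. The profile is then
independent of $\tilde Z$. So $g$ is again a warped product with non-constant
warping function, and the argument for $N=0$ applies.

\item {\bf Case (C): electromagnetic fields and pure radiation}

By (\ref{split}), $g=g_1+(\det L_1)\,h$ is a warped product over a surface with
metric $g_1$, and the fibres are tangent to $E$. Put $r^2=|\det L_1|$, and let
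$K_1$ be the Gauss curvature of $g_1$. The base is totally geodesic and $\xi$ is
tangent to it, so (\ref{S}) holds for $(g_1,L_1)$. We shall use
\begin{equation}\label{base}
\begin{gathered}
\grad\det L_1=2\operatorname{adj}(L_1)\,\xi,\qquad \dv L_1=3\,d\lambda,\\
b(0)=\xi(\log r),\qquad \dv\Hess\phi=d\Delta\phi+K_1\,d\phi .
\end{gathered}
\end{equation}
The first two identities follow from (\ref{S}) on the base. The third is the
fibre component of the Hessian of $\lambda$ in a warped product. The fourth
holds for any function $\phi$ on the base.

{\em Non-null electromagnetic type.} By (\ref{curv}), $\Ric$ is scalar on $E$.
So $E$ is one Ricci eigenspace and $E^\perp$ is the other. As $L_1$ is not
scalar, $b_2=0$, and then $\kappa\neq0$. The base and all mixed planes have
curvature $K_1=-b_1$. This means that $\Hess r=-K_1r\,g_1$ on the base.

The last identity in (\ref{base}) now gives $d(K_1r)=K_1\,dr$, so $K_1$ is
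constant. The scalar curvature is $12K_1+2\kappa$, so $\kappa$ is constant too.
The contracted Bianchi identity for $\Ric=3K_1+\kappa\pi$ gives
\[
0=\dv\pi=-2\,d\log r .
\]
Thus $\det L_1$ is constant, and (\ref{base}) gives $\xi=0$, a contradiction.

{\em The other two types.} Here $\Ric-\alpha$ has rank one. It is scalar on the
plane $E$, so it vanishes there. By (\ref{curv}), $b_2\neq0$ and there is a real
eigenvalue $y$ of $L_1$ with
\begin{equation}\label{rank}
(\Ric-\alpha)|_{E^\perp}=-2b_2(L_1-y),\qquad \kappa=-2b_2y .
\end{equation}

For pure radiation this operator is nilpotent. So $L_1=y+N_1$ with $N_1\neq0$
and $N_1^2=0$, and we have $\lambda=y$ and $r=|y|$. The first identity in
(\ref{base}) gives $N_1\xi=0$, so $\xi$ is null. Hence $b(0)=0$. Also
$B\xi=\frac12\grad g(\xi,\xi)=0$, so $b(y)=0$. Therefore $b(t)=b_2t(t-y)$, and
(\ref{curv}) yields
\[
K_1=-b_1-2b_2y=-b_2y,\qquad B|_{E^\perp}=b_2yN_1=-K_1N_1 .
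\]
The plane $E$ has sectional curvature $-b_1+\kappa=K_1$. Since $dr$ is null,
this curvature also equals $k/y^2$, where $k$ is the Gauss curvature of $h$. So
$K_1=k/y^2$, the function $k$ is constant, and $N_1\grad K_1=0$.

From (\ref{base}), $\dv N_1=2\,dy$. Also $\Delta y=0$ on the base. The last
identity in (\ref{base}), with $\phi=y$, becomes
\[
-2K_1\,dy=K_1\,dy .
\]
Hence $K_1=0$ and $b_2=0$, a contradiction.

\item {\bf Case (C): perfect fluids}

Now the operator in (\ref{rank}) is not nilpotent. So $L_1$ has distinct real
eigenvalues $x$ and $y$, with $u$ belonging to $x$. Label directions by their
eigenvalues, using $0$ for $E$. The curvature is diagonal, and the Ricci
eigenvalues are
\[
\rho_x=K_{xy}+2K_{x0},\qquad \rho_y=K_{xy}+2K_{y0},\qquad
\rho_0=K_{x0}+K_{y0}+K_{00}.
\]
The perfect fluid condition is $\rho_y=\rho_0\neq\rho_x$. The Gauss curvature
$k$ of $h$ enters only through $K_{00}$. This condition expresses $k$ through
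functions on the base, so $k$ is constant.

{\em Both eigenvalues non-constant.} Applying (\ref{split}) again gives
Levi-Civita's form
\[
g=(x-y)\Big(\frac{dx^2}{F(x)}-\frac{dy^2}{G(y)}\Big)+xy\,h .
\]
Define $\varphi_1(x)$, $\varphi_2(y)$ and $D$ by
\[
F=4x(x\varphi_1-k),\qquad G=4y(y\varphi_2-k),\qquad
D=\frac{\varphi_1(x)-\varphi_2(y)}{x-y}.
\]
Since $2\xi=\grad x+\grad y$, we find
\[
b(0)=\varphi_2+xD=\varphi_1+yD,\qquad
g(\xi,\xi)=x\,b(0)+y\varphi_2-k=y\,b(0)+x\varphi_1-k .
\]
The relation $B\xi=\frac12\grad g(\xi,\xi)$ gives $b(x)=b(0)+x\,\partial_xb(0)$
and $b(y)=b(0)+y\,\partial_yb(0)$. By (\ref{sec}),
\[
K_{x0}=-D-xD_x,\qquad K_{y0}=-D-yD_y,\qquad
K_{xy}=-D-\frac{x^2D_x-y^2D_y}{x-y}.
\]
The warped product formula gives
\[
K_{00}=\frac{k}{xy}-\frac{g(d(xy),d(xy))}{4x^2y^2}=-D .
\]
Thus $\rho_y=\rho_0$ becomes
\[
xD_x=(2y-x)D_y .
\]
The definition of $D$ implies $(x-y)D_{xy}=D_x-D_y$. Together these give
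$xD_{xy}=-2D_y$. So for some function $c(y)$,
\[
D_y=c/x^2,\qquad D_x=(2y-x)\,c/x^3 .
\]
Equality of the mixed derivatives requires $4c+(2y-x)c'=0$ on an open set, which
forces $c=0$. Hence $D$ is constant and $g$ has constant curvature. This
contradicts $\mu+p\neq0$.

{\em One eigenvalue constant.} Call the non-constant eigenvalue $w$ and the
constant one $d=-1/a\neq0$. Choose the sign of $L$ so that $w>0$. By
(\ref{split}), after rescaling $h$,
\begin{equation}\label{one}
g=\frac{dw^2}{F(w)}\pm(w-d)\,dz^2+w\,h,\qquad F=4w(w-d)P(w),
\end{equation}
where the last equation defines $P$. The eigenvalues of the Hessian of
$\lambda=(w+d)/2$ are $b(w)=F'/4$, $b(d)=wP$ and $b(0)=(w-d)P$. Moreover
$K_{00}=k/w-F/(4w^2)$. With $Q=(k+dP)/w$, we obtain
\begin{equation}\label{Ks}
\begin{aligned}
K_{wd}&=-P-wP',&\qquad K_{w0}&=-P-(w-d)P',\\
K_{d0}&=-P,& K_{00}&=-P+Q .
\end{aligned}
\end{equation}
Hence
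\[
\rho_w=-3P-(3w-2d)P',\qquad \rho_d=-3P-wP',\qquad \rho_0=-3P-(w-d)P'+Q .
\]

If $\partial_z$ is timelike, we need $\rho_w=\rho_0$, that is,
$Q=-(2w-d)P'$. This is a first order linear equation for $P$, with general
solution
\[
P=\frac{a(k-mw)}{1+2aw}.
\]
Setting $w=r^2$ and rescaling $z$ to $t$ gives F3. The fluid variables are
$p=3P-Q$ and $\mu+p=-2(w-d)P'$.

If $\partial_w$ is timelike, we need $\rho_d=\rho_0$, that is, $Q=-dP'$. The
general solution is
\[
P=a\Big(k-\frac mw\Big).
\]
Setting $w=\tau^2$ gives F4, with $\mu=-3P+Q$ and $\mu+p=2(w-d)P'$.

In both cases $\mu+p\neq0$ is equivalent to $P'\neq0$. This gives the stated
restrictions on the constants.

\item {\bf Proof of Theorems 1 and 2}

Items 4--7 prove the classification statements generically on the set
$\xi\neq0$. For the electromagnetic type they show that this set is empty. For
Theorem 1 we must still treat the interior of the set $\xi=0$, where $L$ is
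parallel.

Suppose that $L=c$ on an open set. By (\ref{S}), $L-2\lambda+3c$ is a Killing
tensor, and it vanishes on that set. A Killing tensor with this property
vanishes on all of the connected manifold $M$. Taking the trace gives $L=c$
everywhere, so $\bar g$ is a constant multiple of $g$.

Otherwise $L$ is parallel and not scalar. It commutes with $\Ric$, so $u$ is an
eigenvector and $L$ is diagonalisable. One eigenspace and its orthogonal
complement then split $g$ locally as a product. A product of two surfaces has
Ricci eigenvalues of even multiplicity, so the splitting is $1+3$. The first
calculation in item 5, with $f$ constant, gives F1 or F2.

For the converses, the Ricci tensors have been computed in items 5 and 7. For
$\epsilon\,dz^2+f^2h$, the gluing theorem shows that
$L=c+f^2\,\partial_z\otimes dz$ solves (\ref{S}). For (\ref{one}) it gives the
solution $L=c+\operatorname{diag}(w,d,0,0)$. For large $c$ the corresponding
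$\bar g$ is Lorentzian near any given point, and it is not proportional to $g$.
Its connection is different whenever $\tr L$ is non-constant. \hfill$\square$

\item {\bf Projective symmetry: proof of Theorem 3}

A vector field $X$ is projective exactly when, for some function $\psi$, the
tensor $L=g^{-1}{\cal L}_Xg-2\psi$ solves (\ref{S}) with $\xi=\grad\psi$. It is
proper where $\xi\neq0$. The Lie derivative of the covariant Ricci tensor is
then $-3\Hess\psi$. This is the infinitesimal form of the transformation law for
the Ricci tensor under geodesic equivalence [5]. For the endomorphism it reads
\[
{\cal L}_X\Ric=-3B-(L+2\psi)\Ric .
\]
Since $\Ric-\alpha$ has kernel $u^\perp$ and image spanned by $u$, we have
$g(({\cal L}_X\Ric)Y,Y)=X(\alpha)\,g(Y,Y)$ for $Y\perp u$. So on each spacelike
common eigendirection of $L$ and $B$, with eigenvalues $x_i$ and $\beta_i$,
\begin{equation}\label{proj}
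3\beta_i+\alpha(x_i+2\psi)+X(\alpha)=0 .
\end{equation}

Apply items 4--7 to this $L$. In case (C), subtract (\ref{proj}) for two
spacelike directions with different $x_i$. By (\ref{sec}) this gives
$\alpha=3K_{ij}$. In F3 it says $\rho_w=3K_{w0}$, and in F4 it says
$\rho_d=3K_{d0}$. By (\ref{Ks}), either equation forces $P'=0$, which is
excluded.

In F2 with $K=0$ we have $\alpha=0$, so (\ref{proj}) gives $B\partial_z=0$. But
$f$ is linear and non-constant, and $\lambda=\pm\frac12f^2+\text{const}$. Hence
$B\partial_z=\pm f'^2\partial_z\neq0$, a contradiction.

Conversely, in F2 let $X=ff'\partial_z$. Then
\[
g^{-1}{\cal L}_Xg-2f'^2=-2Kf^2\,\partial_z\otimes dz .
\]
The right side solves (\ref{S}), with $\lambda=-Kf^2=f'^2-C$. So $X$ is
projective with $\psi=f'^2$, and it is proper when $K\neq0$. \hfill$\square$

A metric in F2 is conformal to the product of a line with $h$, and $h$ does not
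have constant curvature. It is therefore not conformally flat. So Theorem 3
contains the statement in [1] for $\mu+p\ne0$, and shows exactly how that
statement fails without conformal flatness. For example, taking the
three-dimensional G\"odel metric for $h$ gives
\[
g=dz^2+e^{2z}\big(-(dt+e^xdy)^2+dx^2+\tfrac12e^{2x}dy^2\big).
\]
This is a rotating fluid with $\mu-p=-6$ and $\mu+p=e^{-2z}$. It has the proper
projective vector field $e^{2z}\partial_z$.

\item {\bf Petrov type, equation of state and pairs: proof of Theorem 4}

(a) At each point of F1--F4 the curvature tensor is invariant under the
rotations of a spacelike plane. For F2 this holds because the curvature of $h$
is determined by $\Ric_h$. The Petrov type is therefore D or O, and Theorem 1
applies.

(b) The equation of state is a linear relation between $1$, $p$ and $\mu+p$. In
F3 these functions are linearly independent: as functions of $r^2$, $p$ has a
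simple pole and $\mu+p$ has a double pole. In F4 they are independent because
$am\neq0$. In F2 the difference $\mu-p$ is constant, so $\gamma\ne1$ would make
$\mu+p=\sigma/f^2$ constant. This is impossible when $f$ is non-constant. Only
F1 remains.

(c) Suppose that we are in case (C), so that
$L=\pm\big(c+\operatorname{diag}(w,d,0,0)\big)$. The metric $\bar g$ is again a
multiply warped product over the $w$-line, and its curvature is diagonal in the
same frame. Geodesically equivalent connections satisfy
\[
\bar R(X,Y)Z=R(X,Y)Z+\Psi(X,Z)Y-\Psi(Y,Z)X
\]
for some symmetric tensor $\Psi$. Let $x_j\in\{w,d,0\}$ label the frame vector
$e_j$, and put $\delta=\pm\det L$. Then
$g(e_j,e_j)=\delta\,(x_j+c)\,\bar g(e_j,e_j)$. So for distinct frame directions
$i,j,l$,
\[
\bar K_{ij}-\bar K_{lj}=\delta\,(x_j+c)(K_{ij}-K_{lj}).
\]
With (\ref{Ks}) this gives
\[
\bar\rho_i-\bar\rho_0=\delta\,\big[c(\rho_i-\rho_0)-dwP'\big],\qquad i=w,d .
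\]
One of the two differences $\rho_i-\rho_0$ is zero and the other is
$\pm2(w-d)P'$. The corresponding barred differences are $-\delta\,dwP'$ and
$\delta P'[\pm2c(w-d)-dw]$. Both are non-zero on a dense set, since $d\neq0$ and
$P'\neq0$. There the Ricci eigenvalue $\bar\rho_0$ has multiplicity exactly two,
so $\bar g$ is not a perfect fluid. Only case (B), which gives F1 and F2,
remains.

In that case take $L=c+f^2\partial_z\otimes dz$ with $c>0$. Then
\[
c^3\bar g=\epsilon\,d\bar z^2+\bar f^2h,\qquad
d\bar z=\frac{dz}{c+f^2},\qquad \bar f^2=\frac{f^2}{c(c+f^2)} .
\]
For F1 this is again FLRW, as in [6]. For F2,
\[
(d\bar f/d\bar z)^2+c(C+cK)\bar f^2=C .
\]
So $c^3\bar g$ lies in F2 with the same $h$ and with $\bar K=c(C+cK)$. This
gives pairs of stiff fluid solutions that are not FLRW and have the same
geodesics but different connections. \hfill$\square$

\end{enumerate}

\end{document}
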